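# Minimal Isometric Immersions of Compact Lie Groups into Spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takahashi proved in 1966 that a compact isotropy irreducible homogeneous space has a minimal isometric immersion into a round sphere. We consider reducible isotropy, where there are many invariant metrics. We prove that on every compact connected Lie group, the left-invariant metrics admitting such an immersion are dense among all left-invariant metrics. For semisimple groups with cyclic centre, other than $SO(3)$, the immersions can be taken to be embeddings. Density also holds on compact homogeneous spaces with multiplicity-free isotropy, in particular on all flag manifolds. On the other hand, whenever the isotropy is reducible, almost no invariant metric admits a minimal isometric immersion into a sphere.

**MSC (2020):** 53C42, 53C30, 58J50, 14M15

## 1. Introduction

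By a theorem of Takahashi [14], an isometric immersion into Euclidean space is minimal in a sphere about the origin exactly when its coordinates are Laplace eigenfunctions with one common positive eigenvalue. For homogeneous spaces, this makes the existence of such immersions a question in representation theory.

The isotropy irreducible case is well understood. The invariant metric is unique up to scale, so every nonconstant eigenspace gives a minimal isometric immersion [14]. See do Carmo and Wallach [5] for the moduli of these immersions on round spheres, and Wang and Ziller [16] for isotropy irreducible manifolds in general.

If the isotropy is reducible, an eigenspace of an invariant metric usually induces a different metric. Hsiang [8] showed that a compact homogeneous space immerses minimally in a sphere for *some* invariant metric, but his argument does not let one choose that metric. This leaves the question of **which invariant metrics are those of minimal submanifolds of spheres**, and in particular whether any open condition on the metric is an obstruction.

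For abelian groups much is known. Bryant [2] showed that the flat $2$-tori that occur are the rational ones. Lü, Wang and Xie [10] proved that all rational flat $n$-tori occur, while generic ones do not. These results use the explicit spectrum of a flat torus. For a general left-invariant metric on a non-abelian group the spectrum is not explicit, and to our knowledge no density theorem was known.

Spheres in this paper have arbitrary radius and arbitrary finite dimension. We call a metric *minimal* if it admits a minimal isometric immersion into a sphere.

**Theorem 1.** *Let $G$ be a compact connected Lie group. The minimal left-invariant metrics are dense in the space of all left-invariant metrics on $G$.*

*If $G$ is semisimple with cyclic centre and $G\neq SO(3)$, then the left-invariant metrics admitting a minimal isometric embedding into a sphere are already dense.*

The second statement covers all $SU(k)$, all $Sp(k)$, $SO(k)$ for $k\ge4$, and the exceptional groups. By El Soufi and Ilias [7], a minimal metric is critical for some Laplace eigenvalue among all metrics of the same volume. Hence such critical metrics are also dense among left-invariant metrics.

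Part of the argument applies to every compact homogeneous space.

**Theorem 2.** *Let $G$ be compact and connected, let $H\subset G$ be a closed subgroup, and fix a normal metric on $G/H$. For every invariant metric $g_0$, there is a convergent sequence of minimal invariant metrics whose limit has the same eigenvalues as $g_0$ relative to the normal metric.*

*If the irreducible summands of the isotropy representation are pairwise inequivalent, then the minimal invariant metrics are dense. This holds in particular when $\operatorname{rank}H=\operatorname{rank}G$.*

We do not prove density for an arbitrary $G/H$ with repeated isotropy summands. The next result shows that the dense sets above are thin.

**Theorem 3.** *If the isotropy representation of $G/H$ is reducible, the minimal invariant metrics form a set of Lebesgue measure zero.*

To approximate $g_0$, we fix a large number $\lambda$. We maximize volume among nearby invariant metrics that have, in each irreducible representation, no more eigenvalues below $\lambda$ than $g_0$ has. An interior maximizer is a minimal metric. This step is the separation argument of Voronoi [15], which Nadirashvili [11] and El Soufi and Ilias [7] used for eigenvalues. For flat tori, the link between minimal immersions, convex hulls of rank-one forms and extremal determinants is developed in [10].

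Weyl's law shows that, as $\lambda\to\infty$, every limit of the maximizers shares certain moments with $g_0$. On a Lie group these moments determine a generic metric locally, up to conjugation. We prove this with a Koszul complex on the Grothendieck–Springer resolution. Koszul complexes were used to find the span of the critical points of a tensor by Draisma, Ottaviani and Tocino [6]; see also [12].

Section 2 contains the algebraic and variational criteria. Theorem 2 is proved in Section 3. Section 4 treats critical points of quadratic forms on adjoint orbits, and Section 5 deduces Theorem 1. Theorem 3 is proved in Section 6.

## 2. Preliminaries

### 2.1. Invariant metrics and their Laplacians

Let $M=G/H$ have dimension $n\ge1$. Fix an $\operatorname{Ad}G$-invariant inner product $\langle\,,\rangle$ on $\mathfrak g$, and put $\mathfrak m=\mathfrak h^\perp$. Let $\mathcal P$ be the space of $H$-equivariant symmetric endomorphisms of $\mathfrak m$, and $\mathcal P_+$ the cone of positive definite ones. We write $q(\xi)=\langle q\xi,\xi\rangle$.

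The invariant metrics on $M$ are $g_q=\langle q^{-1}\cdot,\cdot\rangle$ with $q\in\mathcal P_+$. The volume of $g_q$ is proportional to $(\det q)^{-1/2}$. Set
$$\mathcal M=\{q\in\mathcal P_+ : g_q\text{ is minimal}\}.$$

Let $V$ range over the irreducible unitary representations of $G$. By the Peter–Weyl theorem, $L^2(M)=\bigoplus_V V^*\otimes V^H$. If $X_1,\dots,X_n$ is an orthonormal basis of $\mathfrak m$, the nonnegative Laplacian of $g_q$ acts on $V^H$ by
$$A_V(q)=-\sum_{a,b}q_{ab}X_aX_b .$$
This Hermitian operator is linear and monotone in $q$. Moreover $A_V(I)$ is the Casimir scalar $\kappa_V$.

Let $N_V(q,\lambda)$ be the number of eigenvalues of $A_V(q)$ strictly below $\lambda$, counted with multiplicity. It is lower semicontinuous and nonincreasing in $q$. We have
$$A_V(q)\ge a\kappa_V\qquad\text{if } q\ge aI. \tag{2.1}$$
Thus, locally uniformly in $q\in\mathcal P_+$, only finitely many $V$ have an eigenvalue below a given bound.

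### 2.2. An algebraic criterion

For $v\in V^H$, define $S_v\in\mathcal P$ by $\langle S_vX,X\rangle=|Xv|^2$. Then
$$(A_V(h)v,v)=\operatorname{tr}(hS_v),\qquad h\in\mathcal P. \tag{2.2}$$

**Lemma 2.1.** *A form $q\in\mathcal P_+$ lies in $\mathcal M$ if and only if*
$$q^{-1}=\sum_j c_jS_{v_j} \tag{2.3}$$
*for finitely many $c_j>0$ and unit eigenvectors $v_j$ of operators $A_{V_j}(q)$ with a common eigenvalue $\lambda>0$.*

*Proof.* Given (2.3), consider the map
$$x(\gamma H)=\big(\sqrt{c_j}\,\gamma v_j\big)_j\in\bigoplus_jV_j. \tag{2.4}$$
It is equivariant, has constant norm, induces $g_q$, and satisfies $\Delta x=\lambda x$. By Takahashi's theorem it is minimal in a sphere.

Conversely, let $x$ be a minimal isometric immersion. Its coordinates are eigenfunctions with one eigenvalue $\lambda>0$. Hence
$$x_i(\gamma H)=\sum_{V,a}(\gamma v_{i,V,a},e_{V,a}),$$
where $(e_{V,a})_a$ is an orthonormal basis of $V$ and $A_V(q)v_{i,V,a}=\lambda v_{i,V,a}$. For $X\in\mathfrak m$, Schur orthogonality gives
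$$\langle q^{-1}X,X\rangle=\int_G\sum_i|Xx_i|^2=\sum_{i,V,a}\frac{|Xv_{i,V,a}|^2}{\dim V}.$$
This is (2.3). ∎

### 2.3. A variational criterion

For $q_0\in\mathcal P_+$ and $\lambda>0$, define
$$F_\lambda(q_0)=\{q\in\mathcal P_+ : N_V(q,\lambda)\le N_V(q_0,\lambda)\text{ for every }V\}.$$
This set is closed in $\mathcal P_+$ and contains $q_0$.

**Proposition 2.2.** *Every local minimum point of $\det$ on $F_\lambda(q_0)$ lies in $\mathcal M$.*

*Proof.* Let $q$ be such a point. Consider the forms $S_v$, where $v$ runs over the unit $\lambda$-eigenvectors of all the $A_V(q)$. They form a compact, possibly empty, subset of the hyperplane $\operatorname{tr}(qS)=\lambda$. The convex cone they generate is therefore closed.

Suppose $q^{-1}$ is outside this cone. Then some $h\in\mathcal P$ satisfies $\operatorname{tr}(hq^{-1})<0$ and $\operatorname{tr}(hS_v)\ge0$ for all these $v$. After adding a small positive multiple of $q$ to $h$, all the inequalities are strict.

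By (2.2), $A_V(h)$ is positive definite on the $\lambda$-eigenspace of $A_V(q)$. So along $q+th$, every eigenvalue equal to $\lambda$ moves strictly upward for small $t>0$. By (2.1) only finitely many $V$ are involved, and therefore
$$N_V(q+th,\lambda)=N_V(q,\lambda)\qquad\text{for all }V\text{ and small }t>0.$$
Thus $q+th\in F_\lambda(q_0)$ and $\det(q+th)<\det q$, a contradiction. Lemma 2.1 now applies. ∎

## 3. Minimal isometric immersions of homogeneous spaces into spheres

### 3.1. Moments of an invariant metric

For a homogeneous real $\operatorname{Ad}G$-invariant polynomial $P$ on $\mathfrak g$, put
$$\mu_P(q)=\int_{\{\xi\in\mathfrak m\,:\,q(\xi)<1\}}P(\xi)\,d\xi .$$
Moments of odd degree vanish, and $\mu_1(q)$ is a constant times $(\det q)^{-1/2}$.

**Definition 3.1.** The *moment class* $E(q)$ is the set of $q'\in\mathcal P_+$ with $\mu_P(q')=\mu_P(q)$ for every $P$.

**Lemma 3.2.** *Each ratio $\mu_P(q)/\mu_1(q)$ is a polynomial in $q^{-1}$. All elements of $E(q)$ have the same characteristic polynomial.*

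*Proof.* If $P$ has degree $m$, then
$$\int_{\mathfrak m}P(\xi)e^{-q(\xi)}d\xi=\Gamma\Big(1+\frac{n+m}2\Big)\mu_P(q).$$
Gaussian moments are polynomials in the covariance, which gives the first statement. The choices $P=|\xi|^{2k}$ determine the Taylor series at $t=0$ of
$$\int_{\mathfrak m} e^{-q(\xi)-t|\xi|^2}d\xi=\pi^{n/2}\det(q+tI)^{-1/2}.$$
This gives the second. ∎

We use the following standard form of Weyl's law (see [18, Chapter 15]). Let $D$ be a differential operator of order $m$, with principal symbol $\sigma$, on a closed Riemannian $n$-manifold. Let $\Pi_\lambda$ be the spectral projection of $\Delta$ onto $[0,\lambda)$. Then
$$\lim_{\lambda\to\infty}\lambda^{-(n+m)/2}\operatorname{tr}(D\Pi_\lambda)=(2\pi)^{-n}\int_{|\xi|<1}\sigma\,dx\,d\xi. \tag{3.1}$$
The same formula holds for sections of a flat Hermitian line bundle.

Symmetrization turns an invariant polynomial $P$ of degree $m$ into a bi-invariant differential operator on $G$. This operator descends to $M$, where its principal symbol at the base point is $P|_{\mathfrak m}$. It acts on $V^*\otimes V^H$ by a scalar $d_P(V)$. Every unit vector of $\mathfrak g$ acts on $V$ with norm at most $\kappa_V^{1/2}$, so
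$$|d_P(V)|\le C_P\,\kappa_V^{m/2}. \tag{3.2}$$
The Liouville measure on $T^*M$ does not depend on the metric. Hence (3.1) becomes
$$\lim_{\lambda\to\infty}\lambda^{-(n+m)/2}\sum_V\dim V\cdot d_P(V)\,N_V(q,\lambda)=c\,\mu_P(q), \tag{3.3}$$
with $c>0$ independent of $P$ and $q$.

### 3.2. Approximation by minimal metrics

**Proposition 3.3.** *Let $K\subset\mathcal P_+$ be compact, let $q_0\in K$, and suppose that $K\cap E(q_0)$ lies in the interior of $K$. Then $K\cap E(q_0)$ meets $\overline{\mathcal M}$.*

*Proof.* Let $q_\lambda$ minimize $\det$ on the nonempty compact set $K\cap F_\lambda(q_0)$. Choose $\lambda_k\to\infty$ with $q_{\lambda_k}\to q_*\in K$. Then $\det q_*\le\det q_0$, that is,
$$\mu_1(q_*)\ge\mu_1(q_0). \tag{3.4}$$

Fix $\varepsilon>0$ and put $q^\varepsilon=(1+\varepsilon)q_*$. For large $k$ we have $q^\varepsilon\ge q_{\lambda_k}$. Therefore
$$\delta_{V,k}:=N_V(q_0,\lambda_k)-N_V(q^\varepsilon,\lambda_k)\ge0\qquad\text{for every }V.$$
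If $\delta_{V,k}\ne0$, then $\kappa_V=O(\lambda_k)$ by (2.1) applied to $q_0$. So (3.2) gives
$$\Big|\sum_V\dim V\cdot d_P(V)\,\delta_{V,k}\Big|\le C\lambda_k^{m/2}\sum_V\dim V\cdot\delta_{V,k},$$
where $C$ depends only on $P$ and $q_0$. Applying (3.3) to both sides, we obtain
$$|\mu_P(q_0)-\mu_P(q^\varepsilon)|\le C\big(\mu_1(q_0)-\mu_1(q^\varepsilon)\big).$$
As $\varepsilon\to0$, the right side has a nonpositive limit by (3.4). Thus $q_*\in E(q_0)$.

By hypothesis $q_*$ is interior to $K$, and so is $q_{\lambda_k}$ for large $k$. Proposition 2.2 gives $q_{\lambda_k}\in\mathcal M$. ∎

The normalizer $L=N_G(H)$ acts on $\mathcal P$ by conjugation. It preserves each moment class. It also carries $g_q$ to an isometric metric, and so preserves $\mathcal M$.

**Corollary 3.4.** *If the orbit $Lq_0$ is open in $E(q_0)$, then $q_0\in\overline{\mathcal M}$.*

*Proof.* Take a compact neighbourhood $K$ of $Lq_0$ with $K\cap E(q_0)=Lq_0$. By Proposition 3.3, the orbit meets the $L$-invariant set $\overline{\mathcal M}$. ∎

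*Proof of Theorem 2.* Write $g_0=g_{q_0}$, and choose $0<a<b$ with $aI<q_0<bI$. By Lemma 3.2, the set $K=\{q\in\mathcal P: aI\le q\le bI\}$ satisfies the hypothesis of Proposition 3.3. This proves the first statement.

If the isotropy summands are inequivalent, every $q\in\mathcal P$ is scalar on each summand. Then $E(q_0)$ is finite by Lemma 3.2, and Corollary 3.4 applies. In the equal rank case, $\mathfrak m$ is a sum of pairwise inequivalent real root spaces, so the isotropy summands are inequivalent. ∎

**Example 3.5.** Every homogeneous metric on a sphere is a limit of minimal homogeneous metrics. Indeed, among the transitive actions on spheres (listed in [17]), only $Sp(k+1)/Sp(k)$, $k\ge0$, has repeated isotropy summands. There $\mathfrak m=\mathbb R^3\oplus\mathbb H^k$, and the normalizer induces $SO(3)$ on $\mathbb R^3$. The forms with given eigenvalues thus make up finitely many $L$-orbits, and Corollary 3.4 applies.

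**Remark 3.6.** The hypothesis of Corollary 3.4 can fail. Schueth [13] constructed continuous families of isospectral, non-isometric left-invariant metrics. Along such a family each $A_V(q)$ has constant spectrum, so by (3.3) the family lies in one moment class. The next two sections show that the hypothesis does hold for a generic left-invariant metric.

## 4. Critical points of quadratic forms on adjoint orbits

In this section only, $\mathfrak g$ denotes the complexification of a compact Lie algebra, with the complex bilinear extension of $\langle\,,\rangle$. Let $\mathcal P_{\mathbb C}$ be the space of its symmetric endomorphisms, or equivalently of its quadratic forms. The derivative of $q$ along the vector field defined by $a\in\mathfrak g$ is the quadratic form
$$(a\cdot q)(\xi)=2\langle q\xi,[a,\xi]\rangle=2\langle a,[\xi,q\xi]\rangle .$$
So the critical points of $q$ on the regular semisimple orbits form the set
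$$Z_q=\{\xi\in\mathfrak g\text{ regular semisimple} : [\xi,q\xi]=0\}.$$

**Theorem 4.1.** *For $q$ in a nonempty Zariski open subset of $\mathcal P_{\mathbb C}$, every quadratic form vanishing on $Z_q$ equals $a\cdot q$ for some $a\in\mathfrak g$.*

If $\mathfrak g$ is abelian, then $Z_q=\mathfrak g$ and the statement is trivial. We assume for the rest of this section that it is not.

### 4.1. The Grothendieck–Springer family

Let $\mathcal B$ be the variety of Borel subalgebras, and put $d=\dim\mathcal B$. Let $\underline{\mathfrak n}\subset\underline{\mathfrak b}$ be the tautological bundles with fibres $[\mathfrak b,\mathfrak b]\subset\mathfrak b$. Then $\underline{\mathfrak n}\cong\Omega^1_{\mathcal B}$, and $\underline{\mathfrak b}/\underline{\mathfrak n}$ is trivial, with fibre the abstract Cartan algebra $\mathfrak t$. Put
$$X=\{(\mathfrak b,\xi):\xi\in\mathfrak b\},\qquad p:X\to\mathcal B,\qquad\chi:X\to\mathfrak t,$$
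where $p$ and $\chi$ are the natural projections. We regard polynomials on $\mathfrak g$ as functions on $X$. We need three known facts.

**(a)** The map $\chi$ is smooth. Its zero fibre $Y=T^*\mathcal B$ is a projective symplectic resolution of the nilpotent cone. The preimage of $\mathfrak t^{\rm reg}$ is the affine variety $G_{\mathbb C}/T_{\mathbb C}\times\mathfrak t^{\rm reg}$, and it consists of the pairs with $\xi$ regular semisimple. See [3, Chapter 3].

**(b)** $H^0(\mathcal B,T_{\mathcal B})=[\mathfrak g,\mathfrak g]$. See [1, 4].

**(c)** If $f:Y\to Y'$ is a projective symplectic resolution, then $R^if_*\Omega_Y^k=0$ for $i+k>\dim Y$. See [9, §2.4].

The nilpotent cone is affine and $\Lambda^jT_Y\cong\Omega_Y^{2d-j}$, so (c) gives
$$H^i(Y,\Lambda^jT_Y)=0\qquad\text{for }i>j. \tag{4.1}$$

The relative tangent bundle $\mathcal T=\ker d\chi$ fits into an exact sequence
$$0\to p^*\underline{\mathfrak n}\to\mathcal T\to p^*T_{\mathcal B}\to0. \tag{4.2}$$
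Scaling $\xi$ grades all the spaces below. Linear functions of $\xi$ have weight $1$, and a vector field has weight $w$ if it raises weights by $w$.

By (4.2), the sheaf $p_*\Lambda^j\mathcal T$ is filtered with pieces
$$\operatorname{Sym}^l\underline{\mathfrak b}^*\otimes\Lambda^i\underline{\mathfrak n}\otimes\Lambda^{j-i}T_{\mathcal B}$$
of weight $l-i$. Consequently
$$(p_*\Lambda^j\mathcal T)_w=0\quad\text{for }w<-j,\qquad (p_*\Lambda^j\mathcal T)_{-j}=\Omega^j_{\mathcal B}. \tag{4.3}$$

**Lemma 4.2.** *Every global section of $\mathcal T$ of weight zero is the vector field of an element of $\mathfrak g$.*

*Proof.* By (b), we may subtract such a field so that the projection to $T_{\mathcal B}$ vanishes. By (4.2), what remains is a bundle map $\phi:\underline{\mathfrak b}\to\underline{\mathfrak n}$. We show that $\phi=0$.

Apply (b) to the sequence $0\to\mathfrak t^*\otimes\mathcal O\to\underline{\mathfrak b}^*\to T_{\mathcal B}\to0$. It shows that each section of $\underline{\mathfrak b}^*$ is the sum of a linear function of $\chi$ and a function $\langle a,\xi\rangle$ with $a\in[\mathfrak g,\mathfrak g]$. Hence
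$$\phi(\mathfrak b,\xi)=A\xi+C\chi(\mathfrak b,\xi)$$
for linear maps $A:\mathfrak g\to\mathfrak g$ and $C:\mathfrak t\to\mathfrak g$, with $A$ zero on the centre.

Taking $\xi\in[\mathfrak b,\mathfrak b]$, we see that $A$ preserves every $[\mathfrak b,\mathfrak b]$. Each root space of each Cartan subalgebra is an intersection of such subalgebras. So all root vectors are eigenvectors of $A$. In a simple ideal, the adjoint orbit of a root vector is connected and spans the ideal. Therefore $A$ is scalar on each simple ideal.

It follows that $A\mathfrak b\subset\mathfrak b\cap[\mathfrak g,\mathfrak g]$. The image of $C$ then lies in $\mathfrak b\cap[\mathfrak g,\mathfrak g]$ for every $\mathfrak b$, so $C=0$. Finally, $A\mathfrak b\subset[\mathfrak b,\mathfrak b]$ forces the scalars to vanish. ∎

### 4.2. A Koszul complex

Contraction with $dq$ defines a complex
$$\mathcal K:\quad \Lambda^{2d}\mathcal T\to\cdots\to\Lambda^2\mathcal T\to\mathcal T\to\mathcal O_X,$$
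with $\Lambda^j\mathcal T$ in degree $-j$. We add $2j$ to the weights of $\Lambda^j\mathcal T$, so that the differential preserves weights. The hypercohomology
$$J=\mathbb H^0(X,\mathcal K)$$
is a graded module over $\mathbb C[\mathfrak t]$, and its weights are bounded below. For a function $h$ on $X$, let $[h]$ be its image in $J$.

**Lemma 4.3.** *For generic $q$, the $\mathbb C[\mathfrak t]$-module $J$ is free.*

*Proof.* We first claim that
$$\mathbb H^i(Y,\mathcal K|_Y)=0\qquad\text{for }i\ne0. \tag{4.4}$$
For $i>0$, this follows from (4.1) and the hypercohomology spectral sequence.

For $i<0$ we use duality. The quadratic forms on $\mathfrak g$ give a linear system without base points on the bundle of lines $\mathbb P(\underline{\mathfrak n})$. By Bertini's theorem, a generic $q$ has smooth zero divisor there. By Euler's identity, a critical point of $q|_Y$ with $\xi\neq0$ would give a singular point of that divisor. So $\mathcal K|_Y$ is exact away from the zero section, which is projective.

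Serre duality therefore applies to $\mathcal K|_Y$. The canonical bundle of $Y$ is trivial, so the dual complex is $\mathcal K|_Y[-2d]$. We obtain
$$\mathbb H^i(Y,\mathcal K|_Y)^*\cong\mathbb H^{2d-i}\big(Y,\mathcal K|_Y[-2d]\big)=\mathbb H^{-i}(Y,\mathcal K|_Y).$$
This proves (4.4).

Now let $s_1,\dots,s_r$ be linear coordinates on $\mathfrak t$. Let $X_k\subset X$ be defined by $s_{k+1}=\dots=s_r=0$, and put $J_k^i=\mathbb H^i(X_k,\mathcal K|_{X_k})$. There are exact sequences
$$J_{k-1}^{i-1}\to J_k^i\xrightarrow{\ s_k\ }J_k^i\to J_{k-1}^i\to J_k^{i+1}.$$
Suppose $J_{k-1}^i=0$ for all $i\ne0$, as (4.4) gives when $k=1$. For $i\neq0$, multiplication by $s_k$ is then surjective on $J_k^i$. It raises weights, which are bounded below, so $J_k^i=0$. The same sequence shows that $s_k$ is injective on $J_k^0$, with cokernel $J_{k-1}^0$.

By induction, $s_r,\dots,s_1$ is a regular sequence on $J=J_r^0$. Hence $\operatorname{Tor}_1^{\mathbb C[\mathfrak t]}(J,\mathbb C)=0$, and $J$ is free by the graded Nakayama lemma. ∎

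**Lemma 4.4.** *For generic $q$, every quadratic form $h$ vanishing on $Z_q$ satisfies $[h]=0$.*

*Proof.* Let $\delta\in\mathbb C[\mathfrak t]$ be the product of the roots, and put $X^\circ=\{\delta\neq0\}\subset X$. By (a), this variety is affine. So the localization $J_\delta$ is the coordinate ring of the zero scheme of $dq|_{\mathcal T}$ in $X^\circ$. The points of this scheme are the pairs $(\mathfrak b,\xi)$ with $\xi\in Z_q$.

For $\xi\neq0$, the map $q\mapsto q\xi$ from $\mathcal P_{\mathbb C}$ to $\mathfrak g$ is surjective. Hence the universal zero scheme in $\mathcal P_{\mathbb C}\times X^\circ$ is a vector bundle over $X^\circ$, and in particular is smooth. By generic smoothness, its fibre over a generic $q$ is reduced.

Thus $h$ is zero in $J_\delta$. By Lemma 4.3, $J$ has no torsion, so $[h]=0$. ∎

*Proof of Theorem 4.1.* Let $h$ vanish on $Z_q$, so that $[h]=0$ by Lemma 4.4. Consider the part of weight $2$ of the spectral sequence
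$$E_1^{-j,i}=H^i(X,\Lambda^j\mathcal T)\ \Longrightarrow\ \mathbb H^{i-j}(X,\mathcal K).$$
The term $E_\infty^{0,0}$ is the image of $H^0(X,\mathcal O_X)$ in $J$. The $j$-th differential into position $(0,0)$ starts from a subquotient of
$$H^{j-1}\big(\mathcal B,(p_*\Lambda^j\mathcal T)_{2-2j}\big),$$
where the subscript is the unshifted weight. For $j\ge3$ this group is zero by (4.3). For $j=2$ it is $H^1(\mathcal B,\Omega^2_{\mathcal B})$, which is zero because $\mathcal B$ has no odd cohomology.

So $h$ lies in the image of the first differential. That is, $h=dq(W)$ for a section $W$ of $\mathcal T$ of weight zero. Lemma 4.2 gives $h=a\cdot q$. ∎

## 5. Minimal isometric immersions of compact Lie groups

We return to the compact algebra $\mathfrak g$ and take $H=\{1\}$. Thus $L=G$, and $\mathcal P_{\mathbb C}$ is the complexification of $\mathcal P$. Let $r$ be the rank of $G$.

### 5.1. The moment class of a generic metric

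**Proposition 5.1.** *For $q$ in an open dense subset of $\mathcal P_+$, the orbit $Gq$ is open in $E(q)$.*

*Proof.* We show that tangent vectors to $E(q)$ vanish on $Z_q$, and then apply Theorem 4.1.

*Step 1: the tangent space.* By Lemma 3.2, the moment classes are the common level sets of $\det$ and the functions $\mu_P/\mu_1$. These functions extend regularly to $\{\det\ne0\}\subset\mathcal P_{\mathbb C}$. Let $\mathcal I_q$ be the common kernel of their differentials at $q$. On the Zariski open set $U$ where $\dim\mathcal I_q$ is least, these kernels form an algebraic vector bundle.

Let $q\in U\cap\mathcal P_+$. Choose a maximal set of these functions with independent differentials at $q$. Near $q$, all the others are constant on the common level sets of the chosen ones. So $E(q)$ is a submanifold near $q$, and its complexified tangent space is $\mathcal I_q$.

*Step 2: minima on orbits.* Put $m_q(\xi)=\min_{\gamma\in G}q(\operatorname{Ad}_\gamma\xi)$. Average the Lebesgue measure of the ellipsoid $\{q<1\}$ over $\operatorname{Ad}G$. The resulting measure has compact support, so it is determined by the moments $\mu_P(q)$. Its support is $\{m_q\le1\}$. By homogeneity, the function $m_q$ depends only on $E(q)$.

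Suppose that $q\in U\cap\mathcal P_+$ and that $\xi$ minimizes $q$ on its adjoint orbit. For a smooth curve $q_t$ in $E(q)$ passing through $q$ at $t=0$,
$$q_t(\xi)\ge m_{q_t}(\xi)=m_q(\xi)=q(\xi).$$
Differentiating at $t=0$ gives
$$h(\xi)=0\qquad\text{for all }h\in\mathcal I_q. \tag{5.1}$$

*Step 3: all critical points.* Consider
$$\mathcal Z=\{(q,\xi):q\in\mathcal P_{\mathbb C},\ \xi\in Z_q\}.$$
As in Lemma 4.4, this is a vector bundle over the regular semisimple locus of $\mathfrak g_{\mathbb C}$. Its fibres have codimension $\dim\mathfrak g-r$ in $\mathcal P_{\mathbb C}$. So $\mathcal Z$ is irreducible of dimension $\dim\mathcal P+r$.

Let $\mathcal Z_0\subset\mathcal Z$ consist of the pairs of Step 2 with $\xi$ regular. Let $P_1,\dots,P_r$ be basic invariant polynomials. Every $q$ attains a minimum on every real orbit. Hence the image of $\mathcal Z_0$ under
$$(q,\xi)\mapsto(q,P_1(\xi),\dots,P_r(\xi))$$
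is Zariski dense in $\mathcal P_{\mathbb C}\times\mathbb C^r$. Comparing dimensions, we see that $\mathcal Z_0$ is Zariski dense in $\mathcal Z$.

Condition (5.1) is Zariski closed on the part of $\mathcal Z$ over $U$. It therefore holds for all $q\in U$ and all $\xi\in Z_q$.

*Step 4: conclusion.* Let $q\in U\cap\mathcal P_+$ also lie in the Zariski open set of Theorem 4.1. Then $\mathcal I_q\subset\mathfrak g_{\mathbb C}\cdot q$. Near $q$, the submanifold $E(q)$ contains $Gq$ and has no larger dimension, so the two coincide there. By $G$-invariance, $Gq$ is open in $E(q)$. ∎

### 5.2. Immersions and embeddings

*Proof of Theorem 1.* By Proposition 5.1 and Corollary 3.4, the closure of $\mathcal M$ contains a dense subset of $\mathcal P_+$. This proves the first statement.

Now let $G\ne SO(3)$ be semisimple with cyclic centre $Z$, and fix a faithful character $\omega$ of $Z$. In the definition of $F_\lambda(q_0)$, use only those $V$ on which $Z$ acts by $\omega$. Their matrix coefficients span the sections of a flat Hermitian line bundle over $G/Z$. So (3.3) holds for this family, with $c$ replaced by $c/|Z|$.

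The proofs of Propositions 2.2 and 3.3 and Corollary 3.4 then apply unchanged. They give a dense set of $q$ having a minimal isometric immersion $\gamma\mapsto\gamma v$ of the form (2.4), where $Z$ acts on $v$ by $\omega$.

Let $\Gamma$ be the stabilizer of $v$. Then $\Gamma\cap Z=\{1\}$. For $\gamma\in\Gamma$ we have $|(\operatorname{Ad}_\gamma X)v|=|Xv|$, so $\operatorname{Ad}_\gamma$ commutes with $q$. It remains to find an open dense set of $q$ for which these two properties force $\Gamma=\{1\}$.

Suppose $r\ge2$. If $q$ has simple eigenvalues, each nontrivial element of $\operatorname{Ad}G$ commuting with it is an involution. There are finitely many conjugacy classes of involutions. Take one, with $+1$ and $-1$ eigenspaces of dimensions $k\ge r\ge2$ and $l\ge1$. The forms commuting with it have codimension $kl$, while its conjugacy class has dimension $l<kl$. Hence the forms with trivial stabilizer in $\operatorname{Ad}G$ are dense. They also form an open set, since the group is compact. For such $q$ we get $\Gamma\subset Z$, so $\Gamma=\{1\}$.

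If $r=1$, then $G=SU(2)$. A form with simple eigenvalues has the quaternion group of order $8$ as its stabilizer. Every nontrivial subgroup of that group contains $-1\in Z$, so again $\Gamma=\{1\}$. ∎

## 6. Non-existence for almost every invariant metric

*Proof of Theorem 3.* For a finite set $\Sigma$ of irreducible representations, put $A_\Sigma(q)=\bigoplus_{V\in\Sigma}A_V(q)$. Outside a proper algebraic subset of $\mathcal P$, this matrix has its largest possible number of distinct eigenvalues. There the eigenvalues are locally analytic, with constant multiplicities. We discard these countably many algebraic subsets, whose union has measure zero.

Let $q\in\mathcal M$ be one of the remaining points. Let $\Sigma$ consist of the representations in (2.3), and let $\lambda(\cdot)$ be the local eigenvalue of $A_\Sigma$ through their common eigenvalue. Since its multiplicity is constant, (2.2) gives $d\lambda(h)=\operatorname{tr}(hS_{v_j})$ for each $j$.

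By (2.3), $d\log\det$ is thus proportional to $d\lambda$ at $q$. Evaluating on $h=q$ shows that $q$ is a critical point of $\lambda^n/\det$. Countably many local eigenvalue functions with connected domains cover all cases, and a nonconstant analytic function has a null critical set. So it suffices to show that $\lambda^n/\det$ is nowhere locally constant.

Otherwise, there are $V$ and $c>0$ such that
$$\det\big(A_V(q)-c(\det q)^{1/n}I\big)=0$$
on an open set, and hence on all of $\mathcal P_+$. Let $\Pi$ be the orthogonal projection onto an $H$-invariant subspace of dimension $e$, with $0<e<n$. Put $q_s=I+(s-1)\Pi$. Then $cs^{e/n}$ is an eigenvalue of $A_V(q_s)$ for every $s>0$.

Continue this identity analytically once around $s=0$ and return to $s=1$. It shows that $c\exp(2\pi i e/n)$ is an eigenvalue of $A_V(I)=\kappa_V\ge0$. This is impossible. ∎
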